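\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\newcommand{\PP}{\mathbb P}
\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\CO}{\mathcal O}
\newcommand{\CG}{\mathcal G}
\newcommand{\CL}{\mathcal L}
\newcommand{\CX}{\mathcal X}
\newcommand{\CY}{\mathcal Y}
\newcommand{\Mb}{\overline M}
\newcommand{\gl}{\mathfrak{gl}_3}

\begin{document}

\title[Complements of Plane Curves]{On Algebraic Hyperbolicity of the Complements of Plane Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and Statement of Results}

\subsection{Introduction}

If the complement of a plane curve $D$ is hyperbolic, every algebraic curve in it has a normalization of negative Euler characteristic. Algebraic hyperbolicity asks how fast this number grows with the degree. For a reduced irreducible curve $C\not\subset D$, let $g(C)$ be its geometric genus and $i(C,D)$ the number of points of its normalization that lie over $D$. X. Chen \cite{C1} proved that
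\begin{equation}\label{e:chen}
2g(C)-2+i(C,D)\ge (d-4)\deg C
\end{equation}
for all such $C$ if $D\subset\PP^2$ is very general of degree $d$. This was extended to $\PP^n$ by Chen \cite{C2} and by Pacienza and Rousseau \cite{PR}. See \cite{A} for a version over function fields and \cite{HWX} for a recent application.

The bitangent and flex lines of $D$ give equality in \eqref{e:chen}. But there are only finitely many of them, while a curve moving in a family with constant $g$ and $i$ satisfies \eqref{e:chen} with $d-3$ in place of $d-4$. So one expects a better coefficient once these lines are set aside. For $d=4$, Chen, Riedl and Yeong \cite{CRY} obtained the coefficient $1/2$. For $d\ge5$, where \eqref{e:chen} gives algebraic hyperbolicity, we know of no improvement in the literature. Note that $C$ has arbitrary genus and gonality here. The height inequalities for fibered surfaces in \cite{Y} and \cite{LZZ} allow this, but their error terms grow with the degree of $C$ over the base, which on $\PP^2$ is comparable to $\deg C$.

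\subsection{Statement of results}

We improve the coefficient for every $d\ge5$, by an amount independent of $d$.

\begin{thm}\label{t1}
There is an absolute constant $\epsilon>0$ with the following property. Let $D\subset\PP^2$ be a very general curve of degree $d\ge5$. Then
\begin{equation}\label{e:t1}
2g(C)-2+i(C,D)\ge(d-4+\epsilon)\deg C
\end{equation}
for every reduced irreducible curve $C\ne D$ other than the bitangent and flex lines of $D$.
\end{thm}

In particular, these lines are the only cases of equality in \eqref{e:chen}.

One cannot take $\epsilon>1/2$ for any $d$, because a conic tangent to $D$ at five points has $2g-2+i=2d-7$. Such conics exist. Indeed, a conic with five marked points has ten parameters, the tangencies impose ten conditions on $D$, and such a conic cannot move when $D$ is smooth and fixed. For quintics we reach this bound.

\begin{thm}\label{t2}
Let $D\subset\PP^2$ be a very general quintic. Then
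\[
2g(C)-2+i(C,D)\ge\frac32\deg C
\]
for every reduced irreducible curve $C\ne D$ other than the bitangent and flex lines of $D$. The constant $3/2$ is optimal.
\end{thm}

The proofs begin with the variational method of \cite{V}, \cite{CR} and \cite{PR}. As observed in \cite{CRY}, a curve violating \eqref{e:t1} with $\epsilon=1/2$ comes with a family of lines, one through each of its points. For $d=4$ these pointed lines meet $D$ with constant moduli. For $d\ge5$ the moduli vary, and this is the difficulty.

Let $f$ be the degree of the family of lines. We show that the failure of \eqref{e:t1} for small $\epsilon$ forces $df$ to be small compared with $\deg C$. On the other hand, it gives a line bundle of degree close to $\deg C$ inside the conormal bundle of a curve in $\Mb_{0,n+1}$. We bound this degree by $O(df)$, although about $d^2f$ lines of the family are tangent to $D$. To do so we degenerate $D$ to a multiple conic in such a way that the tangencies occur in groups.

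\subsection{Some questions}

We have not computed $\epsilon$, and our argument does not give the optimal value for $d\ge6$.

\begin{question}
Does Theorem \ref{t1} hold with $\epsilon=1/2$?
\end{question}

Vojta's conjecture suggests a stronger statement, which we also leave open.

\begin{question}
Given $\eta>0$, does \eqref{e:chen} hold with $d-3-\eta$ in place of $d-4$ for all but finitely many curves $C$?
\end{question}

\subsection{Conventions}

\begin{enumerate}
\item The ground field is $\BC$. We take $D=\{F=0\}$, where the coefficients of $F$ are algebraically independent over $\BQ$. Then $D$ is smooth and every line meets it in at least $d-2$ points, with equality only for the finitely many bitangent and flex lines.
\item The constants implied by $O(\cdot)$ are absolute.
\item A degree computed on a finite cover of a curve is divided by the degree of the cover.
\end{enumerate}

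\section{Proof of Theorem \ref{t1}}

Both theorems are clear for lines. From now on $C$ denotes the normalization of a curve of degree $e\ge2$ other than $D$, and $p:C\to\PP^2$ is the natural map. We put
\[
\delta=(d-3)e-\bigl(2g(C)-2+i(C,D)\bigr)
\]
and assume that
\begin{equation}\label{e:ass}
\delta>e/2.
\end{equation}
We have to prove that $\delta\le(1-\epsilon)e$, and that \eqref{e:ass} is impossible if $d=5$.

\subsection{A deformation lemma}

Let $S_n$ be the space of ternary forms of degree $n$ and let $V=S_d$. Let $M_n\subset S_n\otimes\CO$ be the bundle of forms vanishing at $p$.

The logarithmic normal sheaf of $C$ is the cokernel of
\[
T_C(-\log p^{-1}D)\to p^*T_{\PP^2}(-\log D).
\]
It has degree $-\delta$. Let $\kappa$ be the length of its torsion and $N$ its quotient by the torsion, so that $\deg N=-\delta-\kappa<0$.

Spread $C$ out to a family over a variety $T$, defined over $\overline\BQ$ and dominating $V$, of which $C$ is the geometric generic fiber. Let $\CX$ be the closure of the image of the family in $\PP^2\times V$ and let $\mathcal D\subset\PP^2\times V$ be the universal curve. The logarithmic normal sheaf of the family in $\PP^2\times T$ restricts to that of $C$. Since $H^0(N)=0$, the tangent vectors to the fiber of $T\to V$ map to zero in $N$. So we obtain a surjection
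\[
\theta:T_{\PP^2\times V}(-\log\mathcal D)|_C\to N.
\]
Thus $\CX$ is a hypersurface, and at a general point $\theta$ is its conormal vector. Let $\lambda$ be the restriction of $\theta$ to $V$. It is regular on $M_d$.

The action of $\gl$ gives global logarithmic vector fields, which $\theta$ kills because $H^0(N)=0$. Hence $\CX$ is invariant under $GL_3$. Using scalars and translations, we get in affine coordinates
\begin{equation}\label{e:inv}
\lambda(F)=0,\qquad \theta(v,G)=\lambda(G+\partial_vF).
\end{equation}
In particular $\lambda$ does not vanish on $M_d$.

The following lemma is essentially in \cite{CRY}.

\begin{lem}\label{l:line}
There is a family of lines $\ell\ni p$, parameterized by $C$ and of degree $f>0$, with the following property. Let $L\subset M_1$ be the bundle of equations of $\ell$ and let $W=(S_1\otimes\CO_C)/L$. Then there is a surjection $\alpha:\Sym^{d-1}W\to\CG$ onto a line bundle such that $\CG\otimes(M_1/L)\subset N$ and
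\begin{equation}\label{e:alpha}
\lambda(uP)=\alpha(P)\,u\quad(u\in M_1,\ P\in S_{d-1}),\qquad \alpha(\partial_iF)=0.
\end{equation}
The degree $k$ of $\CG$ satisfies
\begin{equation}\label{e:k}
k+f+\kappa\le e-\delta.
\end{equation}
\end{lem}

\begin{proof}
Every $P\in S_{d-1}$ gives a map $M_1\to N$, $u\mapsto\lambda(uP)$, and these maps are not all zero. The bundle $M_1$ has rank $2$ and degree $-e$. Two generically independent maps would give $-e\le2\deg N$, contrary to \eqref{e:ass}. So the nonzero maps have a common kernel $L$. It defines $\ell$, which is not constant since $e\ge2$. We have $\deg L=-f$ and $\deg(M_1/L)=f-e$.

This defines $\alpha:S_{d-1}\otimes\CO_C\to N\otimes(M_1/L)^{-1}$. Its image $\CG$ satisfies \eqref{e:k}. It kills $L\cdot S_{d-2}$ since $\lambda$ kills $L\cdot S_{d-1}$. Finally, $u\partial_i\in\gl$ vanishes at $p$, so $\lambda(u\partial_iF)=0$.
\end{proof}

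Since $D$ is smooth, \eqref{e:alpha} shows that $\alpha$ is not the evaluation at a point.

\subsection{Passage to the moduli of pointed lines}

Let $\Omega_n$ be the logarithmic cotangent bundle of $\Mb_{0,n}$. It is generated by the logarithmic differentials of the cross-ratios. The map $\pi$ forgetting the $a$-th point is log smooth and gives an exact sequence of vector bundles
\begin{equation}\label{e:psi}
0\to\pi^*\Omega_{n-1}\to\Omega_n\to\psi_a\to0.
\end{equation}

\begin{defn}
Let $\Gamma$ be a smooth projective curve and let $z=(z_1,\dots,z_n)$ be $n\ge3$ distinct points of $\PP^1$ over its function field. They define a map $\Gamma\to\Mb_{0,n}$. The \emph{height} $h(z)$ is the largest degree of a cross-ratio of the $z_i$, or $0$ if $n=3$. A \emph{covector} at $z$ is a nonzero rational section $\theta$ of $\Omega_n|_\Gamma$, taken up to a factor. We write $\mu(\theta)$ for the degree of the line subbundle that it spans. We call $\theta$ \emph{conormal} if it kills the tangent vectors of $\Gamma$.
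\end{defn}

A general line of the family $\ell$ meets $D$ in $n=d$ or $d-1$ points. On a finite cover of $C$ we label them $z_1,\dots,z_n$, with multiplicities $m_1,\dots,m_n$.

\begin{lem}\label{l:mod}
The map $\theta$ induces a conormal covector at $(z_1,\dots,z_n,p)$, and $\mu(\theta)\ge\delta+\kappa$.
\end{lem}

\begin{proof}
Let $x$ be an affine coordinate on $\ell$. To a variation $(\dot z_i,\dot p)$ of the points on $\ell$ we assign $\theta(\dot p,G)$, where
\[
G|_\ell=-F\sum_i\frac{m_i\dot z_i}{x-z_i}.
\]
Since $\theta$ kills $L\cdot S_{d-1}$ and $\gl$, this is a well defined linear form on the tangent space of $M_{0,n+1}$. Any variation of $(\ell,p,F)$ preserving the $m_i$ can be corrected by $\gl$ so as to fix $\ell$. Hence $\theta$ is the pullback of this form, and the form is conormal. If it were zero, then either $\lambda=0$, or $\ell$ is tangent to $D$ and $\lambda$ is the evaluation at the point of tangency. In the second case $\alpha$ is that evaluation too. Both cases are impossible.

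It remains to see that local sections of $\Omega_{n+1}^\vee$ are mapped into $N$. Near a given point of the cover, choose $x$ so that $p$ and the $z_i$ are finite. Add three constant points, one of them $\infty$, away from $p$ and the $z_i$. By \eqref{e:psi} a local section lifts to $\Omega_{n+4}^\vee$. Represent the lift by a variation fixing the three new points. Then $\dot p$, $\dot z_i$ and $(\dot p-\dot z_i)/(p-z_i)$ are regular. So $(\dot p,G)$ can be chosen regular and logarithmic along $\mathcal D$.
\end{proof}

Theorem \ref{t1} follows from two estimates.

\begin{prop}\label{p1}
We have $df\le30k$.
\end{prop}

\begin{prop}\label{p2}
There is an absolute constant $c$ such that $\mu(\theta)\le c\,df$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t1}]
By Lemma \ref{l:mod}, the two propositions and \eqref{e:k},
\[
\delta\le c\,df\le30c\,k\le30c\,(e-\delta).
\]
So we may take $\epsilon=\min\bigl(1/2,\,1/(1+30c)\bigr)$.
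\end{proof}

We prove Proposition \ref{p1} now and Proposition \ref{p2} in Section \ref{s:deg}.

\subsection{Proof of Proposition \ref{p1}}\label{ss:p1}

The bundle $W$ is globally generated of rank $2$ and degree $f$. If it is semistable, so is $\Sym^{d-1}W$, and $k\ge(d-1)f/2$. Otherwise there is an exact sequence
\[
0\to A\to W\to B\to0,\qquad a=\deg A>b=\deg B\ge0.
\]
The forms in $A$ vanish at a point $q\in\ell$, and $q:C\to\PP^2$ has degree $b$. Let $j$ be the \emph{order} of $\alpha$ at $q$, that is, the largest integer such that $\alpha$ is nonzero on $A^j\cdot\Sym^{d-1-j}W$. Then $j\ge1$ and
\begin{equation}\label{e:j}
k\ge ja+(d-1-j)b\ge jf/2.
\end{equation}
If $j+2>d/5$, then $j>d/15$ and we are done. So we assume that $j+2\le d/5$ and look for a contradiction.

By \eqref{e:k} and \eqref{e:j} we have $b<e$, so $q\ne p$. We regard $\alpha$ as a functional on $j$-jets at $q$. For a local generator $u$ of $M_1/L$, put $\nu(G)=\alpha(G/u)u$. This functional also has order $j$ at $q$, and it agrees with $\lambda$ on $M_d$. So
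\begin{equation}\label{e:nu}
\lambda(G)=\nu(G)-\nu(F)\frac{G(p)}{F(p)}.
\end{equation}

\subsubsection*{Step 1: $\nu(F)\ne0$}
Suppose that $\nu(F)=0$. Consider the map $g\mapsto\nu(Fg)\in N$ on the bundle of $j$-jets at $q$ of functions on $\ell$. It is regular where $p\ne q$. It is also regular where $p=q$, since $\nu(Fg)=\nu(F(g-g(p)))$ and $g-g(p)$ is divisible by $u$. The jet bundle is filtered by the powers of $A\otimes B^{-1}$, which have nonnegative degree. Hence the map is zero, and $F|_\ell$ vanishes at $q$ to order at least $j+1$. A general $\ell$ is not a flex line, so $j=1$ and the order is exactly $2$. But then the derivative of $F$ along $\ell$ has a simple zero at $q$ and is not killed by $\alpha$. This contradicts \eqref{e:alpha}.

\subsubsection*{Step 2: a surface containing $C$}
For $p$ very general on $C$, the point $(p,F)$ is generic on $\CX$ over $\overline\BQ$. So at a general point $(p,F')\in\CX$ the conormal vector has the form \eqref{e:nu}. In particular $\lambda$ kills the forms that vanish at $p$ and have multiplicity $\ge j+1$ at some $q\ne p$. As $d\ge2j+2$, the point $q$ is determined by $p$ and $\lambda$.

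Fix $p$ and let $I$ be the space of forms that vanish at $p$ and have multiplicity $\ge j+2$ at $q$. Every first derivative of $\lambda$ along the hypersurface $\CX_p\subset V$ kills $I$. Thus $I$ lies in the kernel of the second fundamental form of $\CX_p$. The general fibers of a Gauss map are linear. So $F'+I\subset\CX_p$, and $q$ and $\alpha$ are constant along $F'+I$.

Let $\mathcal H=\{(p,q,\ell)\}$ be the blowup of $\PP^2\times\PP^2$ along the diagonal. Let $H_p,H_q,H_\ell$ be the three hyperplane classes. The exceptional divisor is $E=H_p+H_q-H_\ell$. The forms of multiplicity $\ge j+2$ at $q$ make up a subbundle $\mathcal K\subset V\otimes\CO_{\mathcal H}$, which maps onto
\[
\mathcal M=\CO(dH_p-(j+2)E)
\]
by evaluation at $p$. Let $\mathcal I$ be the kernel of this map, and let $\mathcal V$ and $\mathcal J$ be the total spaces of $V/\mathcal I$ and $V/\mathcal K$. We have shown that the closure in $\mathcal H\times V$ of the graph of $q$ is the preimage of a closed subvariety of $\mathcal V$. Let $R$ be a projective resolution of this subvariety on which $\alpha$ is a morphism to $\PP(S_{d-1}^\vee)$.

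The pullbacks of $R\to\mathcal V$ and $R\to\mathcal J$ to $\mathcal H\times V$ are affine bundles over $R$, and the first one is birational to $\CX$. By generic smoothness, their fibers over $F$ are a smooth projective curve $C^+$ and a smooth surface $S^\circ$. The components of $C^+$ are $C$ and its conjugates over $\overline\BQ(F)$. A point of $S^\circ$ is represented by a form $F'=F+G$ with $G\in\mathcal K$. The class $y$ of $G$ in $\mathcal M$ gives a proper map from $S^\circ$ to the total space of $\mathcal M$, and $C^+$ is the zero scheme of $y$. Hence
\begin{equation}\label{e:C2}
C^2=de-(j+2)(e+b-f)\ge(d-j-2)e>0,
\end{equation}
and the same holds for the conjugates of $C$.

Let $S$ be a smooth projective compactification of the connected component of $S^\circ$ containing $C$, such that $p,q,\ell,\alpha$ are morphisms on $S$. By the Hodge index theorem, $S$ contains no other component of $C^+$. By properness, $y$ has a pole along each boundary curve. So the rational function $\varphi=F'(p)/F(p)$ on $S$ satisfies
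\begin{equation}\label{e:div}
\{\varphi=1\}=C+E',\qquad 0\le E'\le(j+2)E,
\end{equation}
as divisors.

\subsubsection*{Step 3: the level curves of $\varphi$}
The line bundle $\CG=\alpha^*\CO(1)$ is nef on $S$. Define
\begin{gather*}
\xi:p^*T_{\PP^2}(-\log D)\to\CG\otimes(M_1/L),\\
\xi(v)=\nu\Bigl(\partial_vF-\frac{\partial_vF(p)}{F(p)}F\Bigr).
\end{gather*}
The argument of $\nu$ is a regular section of $M_d$. A change of affine chart alters it by a combination of the $u\partial_iF$ with $u\in M_1$, and $\alpha(\partial_iF)=\alpha(\partial_iF')=0$. So $\xi$ is a morphism on all of $S$.

The conormal vector of $\CX$ kills the derivatives of $(p,F')$ along $S$, and $\nu$ kills $G$ and all its first derivatives. Hence \eqref{e:inv} and \eqref{e:nu} give $\nu(\partial_{dp}F)=\nu(F)\,d\log F'(p)$, that is,
\[
\xi(dp)=\nu(F)\,d\log\varphi.
\]
By Step 1 and \eqref{e:div}, the right side is nonzero at a general point of $C$ and vanishes on $T_C$. So $\xi\ne0$ and $p:S\to\PP^2$ is generically finite.

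Let $C'$ be a component of a general level curve of $\varphi$. Then $\xi$ gives a nonzero map from the logarithmic normal sheaf of $C'\to\PP^2$, modulo torsion, to $\CG\otimes(M_1/L)$. That sheaf has a nonzero section, because the curves $C'$ sweep out $\PP^2$ while $D$ stays fixed. Summing over the components, we get
\[
(\CG+H_\ell-H_p)(C+E')\ge0,
\]
and therefore
\[
e\le k+f+(j+2)(\CG+H_\ell)(H_p+H_q).
\]
For nef classes $P_1,P_2$, the Hodge index theorem gives $(P_1P_2)\,C^2\le2(P_1C)(P_2C)$. With \eqref{e:C2} this yields
\[
e\le k+f+\frac{2(j+2)(k+f)(e+b)}{(d-j-2)e}\le2(k+f)\le2(e-\delta).
\]
This contradicts \eqref{e:ass} and proves Proposition \ref{p1}.\qed

\section{Covectors on the Moduli of Pointed Lines}

In this section $\Gamma$ is a smooth complex projective curve and $z=(z_1,\dots,z_n)$ is a configuration over its function field. We prove three bounds for $\mu$.

\begin{lem}\label{l:easy}
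Every covector $\theta$ at $z$ satisfies $\mu(\theta)\le n\,h(z)$.
\end{lem}

\begin{proof}
For some $a$, the image of $\theta$ in $\psi_a$ is nonzero, so $\mu(\theta)\le\deg\psi_a$. Fix two other indices $b,c$. Then $\psi_a$ is the sum of the boundary divisors separating $a$ from $b$ and $c$. Each of them separates $\{a,i\}$ from $\{b,c\}$ for some $i$. For fixed $i$, the divisors of this kind form a fiber of the cross-ratio of $z_a,z_i,z_b,z_c$.
\end{proof}

The point of the next lemma is that the bound depends neither on $p$ nor on the genus of $\Gamma$. It is a relative of Yamanoi's theorem on moving targets \cite{Y}. Rescaled charts like the ones below are used for that theorem in \cite{LZZ}.

\begin{lem}\label{l:con}
For each $n\ge3$ there is a constant $c_n$ such that every conormal covector $\theta$ at $(z_1,\dots,z_n,p)$ satisfies $\mu(\theta)\le c_n\,h(z)$.
\end{lem}

\begin{proof}
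In this proof, $\lesssim$ allows a constant depending only on $n$. Let $\pi:M_{0,n+1}\to M_{0,n}$ forget $p$. Let $\omega$ and $\omega'$ be K\"ahler metrics of Poincar\'e type on the source and the target. Each has the form
\[
\omega_0-\sum_i dd^c\log\log^2\|s_i\|,
\]
where the $s_i$ define the boundary divisors and $\omega_0$ is a large multiple of the form induced by the embedding of the compactification by all cross-ratios.

Take local coordinates $t_i$ adapted to the boundary. Around an interior point $(\tau_i)$, replace each boundary coordinate by $w_i$, where $t_i=\tau_i\exp(w_i\log|\tau_i|)$ and $|w_i|<1/2$. In these charts the metrics are uniformly equivalent to the Euclidean one and have uniformly bounded derivatives. This is the bounded geometry of such metrics \cite{K}. In suitable coordinates $\pi$ is either a projection or $(t_0,t_1,t_2,\dots)\mapsto(t_0t_1,t_2,\dots)$. In the rescaled charts it is therefore a projection or the linear map
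\[
(w_0,w_1,w_2,\dots)\mapsto(\beta w_0+(1-\beta)w_1,w_2,\dots),\qquad0\le\beta\le1.
\]
So $d\pi$ is uniformly bounded and uniformly surjective. It follows that the orthogonal splitting $\sigma:\pi^*TM_{0,n}\to TM_{0,n+1}$, the tensor $\bar\partial\sigma$ and the curvature of $T_\pi=\ker d\pi$ are bounded with respect to $\omega$. The curvature of $TM_{0,n}$ is bounded with respect to $\omega'$.

Let $\Gamma^\circ\subset\Gamma$ be the preimage of $M_{0,n+1}$ and let $\CL\subset\Omega_{n+1}|_\Gamma$ be the line bundle spanned by $\theta$. Take $\theta$ to be a local holomorphic generator of $\CL$. Over $\Gamma^\circ$, write
\[
\theta=(\xi,\eta)\in T_\pi^\vee\oplus\pi^*T^\vee M_{0,n},\qquad\xi=\theta|_{T_\pi},\quad\eta=\theta\circ\sigma.
\]
Give this direct sum its natural metric and Chern connection $\nabla$. The component $\xi$ is holomorphic and $\bar\partial\eta=\xi\circ\bar\partial\sigma$. So the unitary connection induced on $\CL$ by orthogonal projection has curvature $\Theta$ with
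\[
\sqrt{-1}\,\Theta\le\frac{\langle\sqrt{-1}\,\nabla^2\theta,\theta\rangle+|\nabla^{0,1}\theta|^2}{|\theta|^2}\lesssim\omega'+\frac{|\xi|^2}{|\theta|^2}\,\omega
\]
on $\Gamma^\circ$. Write a tangent vector of $\Gamma^\circ$ as $v+\sigma(v')$ with $v\in T_\pi$. Since $\theta$ is conormal and $T_\pi$ has rank one, $|\xi||v|=|\eta(v')|\le|\theta||v'|$. Hence
\begin{equation}\label{e:curv}
\sqrt{-1}\,\Theta\lesssim\omega'.
\end{equation}

Let $w$ be a coordinate at a point of $\Gamma\setminus\Gamma^\circ$. Our connection differs from the Chern connection of $\CL$ by a one-form bounded with respect to $\omega$. The integral of this form over $|w|=r$ is at most a constant times $1/|\log r|$. Also $\log|\theta|$ grows at most like $\log|\log r|$. By the mean value theorem, its flux through $|w|=r$ tends to zero along some sequence $r\to0$. So Stokes' theorem and \eqref{e:curv} give $\deg\CL\lesssim\int_{\Gamma^\circ}\omega'$. The same argument shows that the last integral equals $\int_\Gamma\omega_0\lesssim h(z)$.
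\end{proof}

We will only use $c_n$ for $n\le6$. Larger configurations are reduced to this range by the following lemma.

\begin{lem}\label{l:hur}
Let $\phi:\PP^1\to\PP^1$ be a finite map over the function field of $\Gamma$. Let $\mathcal B$ be a set of $r\ge3$ points containing its branch points, and suppose that all the $z_i$ lie in $\phi^{-1}(\mathcal B)$. Then every conormal covector $\theta$ at $(z_1,\dots,z_n,p)$ satisfies
\[
\mu(\theta)\le\max\bigl((n+1)\,h(\phi^{-1}\mathcal B),\ c_r\,h(\mathcal B)\bigr).
\]
\end{lem}

\begin{proof}
After a finite cover we may assume that the points of $\phi^{-1}(\mathcal B)$ are rational. If $p\in\phi^{-1}(\mathcal B)$, apply Lemma \ref{l:easy}. If $\theta(\partial/\partial p)=0$, then $\theta$ is a covector at $z$ by \eqref{e:psi}, and Lemma \ref{l:easy} applies again.

Otherwise, consider the Hurwitz space of covers of the type of $\phi$, with the points over $\mathcal B$ labeled. Let $U$ be its universal source curve with these points removed. It is finite \'etale over $M_{0,r+1}$, it maps to $M_{0,n+1}$, and an open subset of $\Gamma$ lifts to it. Pulling $\theta$ back to $U$ gives a conormal covector $\theta'$ at $(\mathcal B,\phi(p))$. It is nonzero because $\theta(\partial/\partial p)\ne0$.

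Let $\overline U$ be the normalization of $\Mb_{0,r+1}$ in $U$. If $g$ is a unit on $U$, then $d\log g$ is a regular section of the pullback of $\Omega_{r+1}$ to $\overline U$. This is clear in codimension one and follows everywhere by normality. Applying it to the cross-ratios of $M_{0,n+1}$, we see that $\Omega_{n+1}|_\Gamma\to\Omega_{r+1}|_\Gamma$ is regular. Hence $\mu(\theta)\le\mu(\theta')\le c_rh(\mathcal B)$ by Lemma \ref{l:con}.
\end{proof}

\section{Proof of Proposition \ref{p2}}\label{s:deg}

\subsection{Degeneration of $D$}

Let $x=x_1/x_0$ and $y=x_2/x_0$ be affine coordinates and let $Q=x_1^2-x_0x_2$. Write $d=2m$ or $d=2m+3$. In the first case put $K=1$. In the second let $K$ be a general cubic form over $\BQ$. We need the following properties of the curve $K=0$:
\begin{enumerate}
\item it is smooth and meets $Q=0$ transversely at six affine points with $x^{4m}\ne1$;
\item its nine flexes are affine and lie off the conic;
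\item its tangents at these fifteen points are not vertical.
\end{enumerate}
Let $\zeta$ be a primitive $m$-th root of unity and put
\[
F^\flat=K\prod_{i=1}^m\bigl(Q-t^2(\zeta^ix_0^2+\zeta^{-i}x_2^2)\bigr),\qquad F_t=F^\flat+t^{3d+1}F.
\]
The coefficients of $F_t$ are algebraically independent over $\BQ$. So some field isomorphism $\BC\cong\overline{\BC(t)}$ takes $F$ to $F_t$. It preserves $f$ and $\mu(\theta)$. We may therefore work over $\overline{\BC(t)}$, with an extension of the $t$-adic absolute value, and assume that $D=\{F_t=0\}$.

Consider a line $\ell$ over any algebraically closed valued extension of this field. We call the points $z_i$ of $\ell\cap D$ the \emph{roots}. We call the $d$ zeros of $F^\flat|_\ell$, listed with multiplicity, the \emph{model points}. There are two on each of the $m$ conics and, for odd $d$, three on $K$.

The curve $KQ^m=0$ contains no line. So $F^\flat|_\ell$ has norm at least $|t|^{3d}$ on every disk of radius $|t|^3$, and $F_t|_\ell$ has the same number of zeros there. Hence we can match the roots injectively with model points at distance at most $|t|^3$.

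Let $r_1,r_2$ be the points of $\ell\cap\{Q=0\}$ and let $\Delta$ be their distance. Suppose that $|x(r_1)|\le1$. Let $r$ be the reduction of $x(r_1)$ and put
\[
\eta_i=\zeta^i+\zeta^{-i}r^4.
\]
For $i\ne i'$ we have $\eta_i=\eta_{i'}$ only if $r^4=\zeta^{i+i'}$. In particular no three of the $\eta_i$ are equal. The model points on the conics lie in one or two \emph{main disks}.

\emph{Type I: $\Delta>|t|$.} On the disk of radius $|t|^2/\Delta$ around $r_1$, the function $Y=Q/t^2$ reduces to a coordinate. The $i$-th conic has exactly one point in this disk, and it reduces to $Y=\eta_i$. There is a second such disk around $r_2$.

\emph{Type II: $\Delta\le|t|$.} Put
\[
\rho=\frac{x(r_1)+x(r_2)}2,\qquad s=-\frac{(x(r_1)-x(r_2))^2}{4t^2},\qquad X=\frac{x-\rho}t.
\]
Then $Y=Q/t^2=X^2+s$ on $\ell$. The main disk is $|X|\le1$. The two points of the $i$-th conic reduce to the solutions of $X^2+s=\eta_i$.

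A main disk meets $K$ only if $r$ is the abscissa of a point of $K\cap Q$, and then the $\eta_i$ are distinct. It contains at most two model points on $K$, and at most one if it is of type II. If $|x(r_1)|>1$, we interchange $x_0$ and $x_2$, which permutes the conics. The same description then holds with $r=0$, and the disk does not meet $K$.

\subsection{Specialization of $\theta$}

Replace $C$ by a finite cover on which the roots, the model points and $r_1,r_2$ are rational. Each model point, and each $r_i$, maps $C$ to a conic or a cubic with degree at most $f$. Let $\Phi$ be the following list of functions on $C$:
\begin{enumerate}
\item $x(r_1)$, $x(r_2)$, $s$ and their analogues with $x_0,x_2$ interchanged;
\item $Y(w)$ for the model points $w$ on $K$;
\item the cross-ratios of $r_1$, $r_2$ and the model points on $K$.
\end{enumerate}
Here and below, undefined functions are omitted. The list has $O(1)$ members, each of degree $O(f)$.

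After a finite base change, $C$ has a regular semistable model $\CY$ over a discrete valuation ring with the following properties. The map to $\Mb_{0,n+1}$ extends to $\CY$. The covector $\theta$ spans a line subbundle $\CL\subset\Omega_{n+1}|_\CY$. The finitely many rational functions named in this section are morphisms $\CY\to\PP^1$.

For a component $\Gamma$ of the central fiber $\CY_0$, let $h_\Gamma$ be the sum of the degrees on $\Gamma$ of the members of $\Phi$. Then
\begin{equation}\label{e:sum}
\mu(\theta)=\sum_\Gamma\deg\CL|_\Gamma,\qquad\sum_\Gamma h_\Gamma=O(f).
\end{equation}
Each $\Gamma$ defines a valuation of the function field of $C$, and hence a stable reduction of $(\ell;z_1,\dots,z_n)$. A component $\Lambda$ of this reduction corresponds to a disk in $\ell$. Its special points are the reductions of the roots in a coordinate of that disk. They form a configuration $z_\Lambda$ over $\Gamma$ with at most $d$ points.

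\begin{lem}\label{l:spec}
If $\deg\CL|_\Gamma>0$, then $\deg\CL|_\Gamma\le\mu(\theta')$, where for some $\Lambda$ either $\theta'$ is a covector at $z_\Lambda$, or $\theta'$ is a conormal covector at $z_\Lambda$ together with one more point.
\end{lem}

\begin{proof}
The generic point of $\Gamma$ maps to an open stratum $\prod_vM_{0,n_v}$ of $\Mb_{0,n+1}$, say of codimension $l$. Residues give an exact sequence
\[
0\to\bigoplus_v\Omega_{n_v}|_\Gamma\to\Omega_{n+1}|_\Gamma\to\CO_\Gamma^{\,l}\to0.
\]
Since $\CL|_\Gamma$ has positive degree, it lies in the first term. It is conormal, because $\CL$ maps to zero in the relative logarithmic differentials of $\CY$. If it projects nontrivially to the summand of a component not carrying $p$, we are in the first case. Otherwise it lies in the summand of the component carrying $p$, which then has at least three other special points. This is the second case.
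\end{proof}

We now estimate $\mu(\theta')$. If $\Lambda$ has only three special points, then $\mu(\theta')\le0$ by Lemma \ref{l:con}. So assume that it has at least four. There are three possibilities.

(a) \emph{The disk of $\Lambda$ is a main disk.} In this paragraph all functions are restricted to $\Gamma$. Let $P$ be the monic Chebyshev polynomial defined by
\[
P(u+r^4/u)=u^m+(r^4/u)^m.
\]
Its finite critical values lie in $\{\pm2r^{2m}\}$, and $P(\eta_i)=1+r^{4m}$ for every $i$. Put $\phi=P(Y)$ in type I and $\phi=P(X^2+s)$ in type II. Let $\mathcal B$ consist of
\[
\infty,\qquad\pm2r^{2m},\qquad1+r^{4m},
\]
the values $P(Y(w))$ for the model points $w\in K$ in the disk, and $P(s)$ in type II. Then $3\le|\mathcal B|\le6$, the set $\mathcal B$ contains the branch points of $\phi$, and $z_\Lambda\subset\phi^{-1}(\mathcal B)$.

Some effective divisor $\mathfrak d$ of degree $O(h_\Gamma)$ bounds the poles of $r^4$ and of those among $s$ and the $Y(w)$ that occur. The polynomial $P$ is monic and homogeneous of degree $m$ in $(Y,r^2)$. So the finite points of $\mathcal B$ have poles bounded by $m\mathfrak d$, and those of $\phi^{-1}(\mathcal B)$ have poles bounded by $\mathfrak d$. Thus $h(\mathcal B)=O(dh_\Gamma)$ and $h(\phi^{-1}\mathcal B)=O(h_\Gamma)$. Lemmas \ref{l:easy} and \ref{l:hur} give $\mu(\theta')\le O(dh_\Gamma)$.

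(b) \emph{The disk of $\Lambda$ is not contained in a main disk and has radius $>|t|^3$.} Then every special point is the reduction of $r_1$, of $r_2$ or of a model point on $K$. So there are at most five of them and $h(z_\Lambda)\le h_\Gamma$. Lemmas \ref{l:easy} and \ref{l:con} give $\mu(\theta')\le O(h_\Gamma)$.

(c) \emph{The disk of $\Lambda$ lies strictly inside a main disk, or it has radius $\le|t|^3$ and misses the main disks.} We call such a $\Lambda$ \emph{small}. Its disk contains three or four roots, so it has at most five special points, and $\mu(\theta')\le O(h(z_\Lambda))$ by the same two lemmas.

In view of \eqref{e:sum}, it remains to prove that
\begin{equation}\label{e:small}
\sum_\Gamma\ \max_{\Lambda\text{ small}}h(z_\Lambda)=O(df).
\end{equation}

\subsection{Small components}

Fix three roots, say $z_1,z_2,z_3$. We use at most eight charts. Each consists of an affine coordinate $X$ on $\ell$ and an open set $\mathcal U\subset\CY$. On $\mathcal U$ we require $X_i=X(z_i)$ to be finite for $i=1,2,3$, together with the conditions below.
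\begin{enumerate}
\item $X=(x-\rho)/t$. The functions $\rho$ and $s$ are finite.
\item $X=(x-x')/t^2$, where $(x',y')\in K\cap Q$. The line $\ell$ is given by $y-y'=\beta(x-x')+t^2\gamma$ with $\beta,\gamma$ finite and $\beta\ne2x'$.
\item $X=x$. The slope of $\ell$ is finite, and the three roots are affine points off the conic $Q=0$.
\end{enumerate}
Only the first chart is needed for even $d$. Let
\[
Z=\{o\in\mathcal U\cap\CY_0: X_1(o)=X_2(o)=X_3(o)\}.
\]
Apply the description of the main disks to a point of $C$ specializing to $o\in Z$. It tells us how three model points can have the same finite value of $X$ at $o$.

In the first chart, two of them lie on the same conic. So $X=0$ and $s=\eta_i$ for some $i$. The third lies on another conic or on $K$, so $\rho^{4m}=1$ or $\rho$ is the abscissa of a point of $K\cap Q$. In the second chart, two of them lie on $K$ and one on a conic. The line reduces to the tangent of $K$ at $(x',y')$, we have $\gamma=0$, and $X$ is determined by the conic. In the third chart, all three lie on $K$ and reduce to a flex.

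In each case the functions defining $\mathcal U$ take finitely many values on $Z$. So $Z$ is closed in $\CY_0$. Let $Z_1$ be the union of its one-dimensional components. If $z_1,z_2,z_3$ lie in the disk of a small component over $\Gamma$, the same case analysis shows that $\Gamma\subset Z_1$ for one of the charts. Every cross-ratio of $z_\Lambda$ is a product of at most two ratios $(X_1-X_2)/(X_1-X_3)$ formed from such triples. It is therefore enough to bound the degree of this ratio on $Z_1$, summed over all triples and charts.

The ideal $(X_1-X_2,X_1-X_3)$ on $\mathcal U$ is that of an effective divisor $J$. Its vertical part $J_v$ is supported on $Z_1$. The degree in question is
\[
-J\cdot Z_1\le-J_v\cdot Z_1=J_v\cdot(\CY_0-Z_1),
\]
and this is at most
\begin{equation}\label{e:flux}
\sum_{\Gamma\not\subset Z}\ \sum_{o\in\Gamma\cap Z}\min_{i=2,3}\operatorname{ord}_o(X_1-X_i)|_\Gamma.
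\end{equation}

Consider one term. On $\Gamma$ we have $X_i=X(w_i)$, where $w_i$ is the model point matched with $z_i$ for the valuation of $\Gamma$. Two of these points, say $w_1$ and $w_2$, lie on the same conic or both lie on $K$. If $X(w_1)\not\equiv X(w_2)$ on $\Gamma$, the term is at most the order of $X(w_1)-X(w_2)$. Otherwise it is the order of $X(w_3)-X(w_1)$, where either $w_1\in K$, or we are in the first chart and $X(w_1)\equiv0$ on $\Gamma$. So the term is bounded by the order at $o$ of a function, not identically zero on $\Gamma$, from the following list:
\[
X(w),\qquad X(w)-X(w')\quad(w,w'\text{ on the same conic, or }w'\in K).
\]
There are $O(d)$ such functions, and each has degree $O(f)$ on $C$. At most four model points share the relevant value of $X$ at $o$. So for given $\Gamma$ and $o$, each function is used for $O(1)$ triples. Hence the sum of \eqref{e:flux} over all triples and charts is $O(df)$. This proves \eqref{e:small} and completes the proofs of Proposition \ref{p2} and Theorem \ref{t1}.\qed

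\section{Complements of Quintic Curves}

\subsection{A topological lemma}

For quintics we can replace Lemma \ref{l:con} by an exact inequality. The argument is the one that bounds the self-intersection of a section of a surface bundle; see \cite{BKM} and \cite{H}. We use the Milnor--Wood inequality in the following form (\cite{W}, \cite{BIW}). If a flat oriented topological circle bundle over a compact oriented surface of Euler characteristic $\chi<0$ has a flat section over each boundary circle, then its relative Euler number is at most $|\chi|$ in absolute value.

\begin{lem}\label{l:mw}
Let $\Sigma\to\Mb_{0,n+1}$ be a nonconstant map from a smooth projective curve, and suppose that exactly $s<\infty$ points map to the boundary. Let $p$ be the last marked point. Then $\deg\psi_p\le2g(\Sigma)-2+s$.
\end{lem}

\begin{proof}
Over the interior, the circle of tangent directions at $p$ is identified with the circle at infinity of the universal cover of the hyperbolic surface $\PP^1\setminus\{z_1,\dots,z_n\}$. So the circle bundle of $\psi_p^{-1}$ is flat there.

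Near a boundary point, choose a loop based at $p$ in the component of the limit curve that carries $p$. It persists in the nearby fibers and is invariant under the monodromy. Its attracting or parabolic fixed point gives a flat section. If the component has at least three special points besides $p$, choose a hyperbolic loop. The section then extends continuously over the boundary point, since the hyperbolic metrics converge. Otherwise $p$ lies deep in a neck or a cusp with coordinate $w$, and we choose the loop around it. The section then makes an angle of at most $\pi/2+o(1)$ with the generator $\sqrt{-1}\,w\partial_w$ of $\psi_p^{-1}$. In both cases it has winding number zero with respect to a generator. So the relative Euler number is $-\deg\psi_p$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

Let $d=5$ and assume \eqref{e:ass}. Let $\mathbb F=\{(p,\ell)\}$ be the flag variety and let $\widehat\CX\subset\mathbb F\times V$ be the graph of $\ell$ over $\CX$. It is invariant under $GL_3$. The relative tangent bundle of $\mathbb F\to\PP^2$ has degree $2f-e$ on $C$. So the logarithmic normal sheaf of $C\to\mathbb F$ has degree $2f-e-\delta$. Let $\kappa'\le\kappa$ be the length of its torsion and $N'$ its quotient by the torsion. As before, there is a map $\theta':T_{\mathbb F\times V}(-\log\mathcal D)|_C\to N'$ that kills $\gl$ and is generically surjective on $M_5$.

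We claim that $\theta'$ kills $L\cdot S_4$. Fix $p$, let $l$ be an equation of $\ell$, and let $\dot l_P\in M_1/L$ be its derivative along the tangent vector $lP$ of $\CX_p$. Differentiating $\lambda(lP')=0$ and using the symmetry of the second fundamental form, we get $\alpha(P')\dot l_P=\alpha(P)\dot l_{P'}$. So the restriction of $\theta'$ to $L\cdot S_4$ factors through a map $L\otimes\CG\to\ker(N'\to N)$. If this map is nonzero, then $k-f\le2f-e+\kappa$. We know from Section \ref{ss:p1} that $f\le2k$. Hence
\[
e\le3f-k+\kappa\le2(f+k+\kappa)\le2(e-\delta),
\]
contrary to \eqref{e:ass}. This proves the claim.

Let $U$ be the variety of triples $(p,\ell,F')$ such that $F'(p)\ne0$ and $F'|_\ell$ has $n$ labeled zeros of multiplicities $m_1,\dots,m_n$. It has dimension $\dim V+n-2$ and is smooth over $M_{0,n+1}$. If $n=4$, then $\theta$ gives a conormal vector to the image of $\widehat\CX$ in $M_{0,5}$. If $n=5$, the claim shows that $\theta'$ gives two independent conormal vectors to its image in $M_{0,6}$. Since $\dim\widehat\CX=\dim V+1$, the image is a curve in both cases, and the lift of $\widehat\CX$ to $U$ is a component of its preimage. Let $\Sigma$ be the normalization of the closure of this curve.

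Normalization commutes with smooth base change, and $F$ is generic. So over $U$ the normal sheaf of $C$ in the fiber $U_F$ is the pullback of the normal sheaf of $\Sigma$. The remaining points of $C$ map to the boundary of $\Mb_{0,n+1}$, since every line meets $D$ in at least three points. The logarithmic normal sheaf of $\Sigma$ has no torsion on the boundary. So its torsion pulls back to length at most $\kappa'$ on $C$.

By \eqref{e:psi} and Lemma \ref{l:mw}, this sheaf has degree at least $-\deg\Omega_n|_\Sigma$. Hence the conormal bundle of $\Sigma$ has degree at most $\deg\Omega_n|_C+\kappa'$ on $C$. By Lemma \ref{l:mod}, whose proof also applies to $\theta'$, it contains $N^\vee$ if $n=4$ and $N'^\vee$ if $n=5$. Therefore
\begin{equation}\label{e:five}
\begin{aligned}
\delta&\le\deg\Omega_4|_C&&\text{if }n=4,\\
\delta+e-2f&\le\deg\Omega_5|_C&&\text{if }n=5.
\end{aligned}
\end{equation}

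Let $d_i$ be the degree of $z_i:C\to\PP^2$. Factoring $F|_\ell$ gives $\sum m_id_i=5f$. The divisor $z_i=z_{i'}$ has degree $d_i+d_{i'}-f$. So the cross-ratio of $z_1,\dots,z_4$ has degree at most $d_1+\dots+d_4-2f$.

Suppose that $n=4$. Let $q$ be the point of tangency and $b$ its degree. The Gauss map of $D$ is given by quartics, so $f=4b$. Thus $q$ is the point of Section \ref{ss:p1}, and $a=3b$. The derivative of $F$ along $\ell$ has a simple zero at $q$ and is killed by $\alpha$, so $j\ge2$. By \eqref{e:j}, $k\ge2f$. Now \eqref{e:five} and \eqref{e:k} give
\[
\delta\le3f-b<k+f\le e-\delta,
\]
contrary to \eqref{e:ass}.

Suppose that $n=5$. The five maps $\Mb_{0,5}\to\Mb_{0,4}$ have fiber classes adding up to $2c_1(\Omega_5)$. So $\deg\Omega_5|_C\le5f$, and \eqref{e:five} gives $\delta+e\le7f$.

On the other hand, by the claim, $\theta'$ gives a quotient of $\Sym^4W$ of rank $2$ and of degree at most $\deg N'+2(e-f)\le e-\delta$. This quotient kills both partial derivatives of $F|_\ell$, since $\theta'$ kills the elements of $\gl$ that fix $p$ and $\ell$. If $W$ is semistable, its degree is at least $4f$. Otherwise, view it as a pencil of functionals. The pencil does not contain the evaluation at $q$, because $F|_\ell$ has no multiple zero. So the two orders at $q$ that occur in it are at least $1$ and $2$. As in \eqref{e:j}, its degree is at least $3a+5b\ge3f$. In either case $3f\le e-\delta$. Hence $3(\delta+e)\le7(e-\delta)$, that is, $\delta\le2e/5$. This contradicts \eqref{e:ass} and proves Theorem \ref{t2}.\qed

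\end{document}
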